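\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage[mathcal]{euscript}

\newcommand{\ab}{\mathrm{ab}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Stab}{Stab}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[An elementary proof of the classification of gradings]{An elementary proof of the classification of group gradings by almost fine gradings}
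\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 17A01; Secondary 17A36, 17B70, 16W50}
\keywords{Grading; almost fine grading; Weyl group; filtration; absolute value.}

\begin{abstract}
Elduque and Kochetov classified the $G$-gradings on a finite-dimensional algebra over an algebraically closed field in terms of almost fine gradings and their Weyl groups. Their proof rests on the conjugacy of maximal tori in algebraic groups. We prove the theorem, for all groups $G$ and in all characteristics, without the structure theory of algebraic groups. It follows quickly from the fact that two $\ZZ$-gradings have a common refinement after one of them is moved by an automorphism, and we obtain this fact from the generalized eigenspaces of one explicit operator.
\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

Since the work of J.~Patera and H.~Zassenhaus \cite{PZ}, group gradings on finite-dimensional algebras have been studied largely through fine gradings, those that cannot be refined any further (see the monograph \cite{EKmon}). Every grading by a group $G$ is induced from a fine one, but usually in many ways, so a list of fine gradings does not tell us which $G$-gradings are isomorphic.

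A.~Elduque and M.~Kochetov \cite{EK} removed this ambiguity by introducing \emph{almost fine} gradings and \emph{admissible} homomorphisms (see \S\ref{sse:almost_fine}). Their main result, \cite[Theorem~4.3]{EK}, says that over an algebraically closed field every $G$-grading is induced by an admissible homomorphism from an almost fine grading. The latter is unique up to equivalence, and the homomorphism is unique up to the Weyl group. Our aim is to give a simpler proof of this result, which is Theorem~\ref{th:main} below.

The proof in \cite{EK} refines a grading by a maximal torus of its stabilizer, and both uniqueness statements come from Borel's theorem that maximal tori are conjugate. The earlier work on maximal gradings by torsion-free abelian groups \cite{Cor,HKMT} also depends on conjugacy of tori. This is where the depth of the argument lies: the standard proof of Borel's theorem uses quotient varieties, the fixed point theorem for complete varieties, and the structure of connected solvable groups \cite[\S\S 12, 19, 21]{Hum}.

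We work with $\ZZ$-gradings instead. For existence, we cut the given grading into as many pieces as possible by one $\ZZ$-grading. Both uniqueness statements follow at the same time from Proposition~\ref{prop:compatible}: two $\ZZ$-gradings $\Lambda$ and $\Lambda'$ have a common refinement after we move $\Lambda$ by an automorphism. To prove this, let $\Lambda(z)$ be the automorphism that multiplies the elements of degree $n$ by $z^n$, and consider
\[
\theta=\Lambda(z)\,\Lambda'(1-z)
\]
with $z$ an indeterminate. The second factor is the identity at $z=0$, and the first is the identity at $z=1$. As a consequence, sorting the generalized eigenspaces of $\theta$ by the order of the eigenvalue at $z=0$ gives a copy of $\Lambda$, while sorting them by the order at $z=1$ gives a copy of $\Lambda'$. So these eigenspaces form the common refinement.

Besides linear algebra, the proof needs two textbook facts (see \cite[Chapters XII and IX]{Lang}):
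\begin{itemize}
\item a non-archimedean absolute value on a field extends to its algebraic closure;
\item a proper ideal of $\FF[x_1,\ldots,x_m]$, with $\FF$ algebraically closed, has a zero in $\FF^m$ (the Nullstellensatz).
\end{itemize}
Tori appear only because they occur in the definition of almost fine gradings, which we translate at once by taking weight spaces.

Several ingredients are classical. Generalized eigenspaces of generic elements underlie Chevalley's proof of the conjugacy of Cartan subalgebras \cite{Che}. The passage from opposite filtrations to a grading in Lemma~\ref{lm:opposite} is as in \cite[\S 1.2]{Del}. Lemma~\ref{lm:perturb} is akin to the Newton--Hodge decomposition \cite{Katz}, and we prove it by the invariant cone method of hyperbolic dynamics \cite[Chapter~6]{KH}. We do not know of an earlier use of the operator $\theta$ at two places to compare gradings.

Section~\ref{se:preliminaries} recalls the definitions and restates them in terms of $\ZZ$-gradings. Section~\ref{se:compatible} is devoted to Proposition~\ref{prop:compatible}, and Section~\ref{se:classification} to the theorem. No result of \cite{EK} is used.

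Throughout, $\FF$ is an algebraically closed field of any characteristic. An \emph{algebra} is a finite-dimensional vector space with an arbitrary family of multilinear operations, and $\cA$ is an algebra over $\FF$.

\section{Preliminaries on gradings}\label{se:preliminaries}

\subsection{Universal groups and Weyl groups}

A \emph{$G$-grading} on $\cA$ is a decomposition $\Gamma:\cA=\bigoplus_{g\in G}\cA_g$ such that each $n$-ary operation maps $\cA_{g_1}\times\cdots\times\cA_{g_n}$ into $\cA_{g_1\cdots g_n}$. The nonzero $\cA_g$ are its \emph{components}, and their degrees $g$ form its \emph{support}. A homomorphism $\alpha\colon G\to H$ \emph{induces} the $H$-grading ${}^\alpha\Gamma$ in which the elements of $\cA_g$ have degree $\alpha(g)$. For $\varphi\in\Aut(\cA)$, the $G$-grading $\varphi\Gamma$ has $\varphi(\cA_g)$ in degree $g$, and $\Stab(\Gamma)$ is the group of all $\varphi$ with $\varphi\Gamma=\Gamma$.

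For gradings by possibly different groups, we write $\Gamma\preceq\Delta$ if $\Gamma$ is a \emph{coarsening} of $\Delta$, i.e., each component of $\Delta$ lies in a component of $\Gamma$. We write $\Gamma\approx\Delta$ if they have the same set of components, i.e., $\Gamma\preceq\Delta\preceq\Gamma$. Two gradings are \emph{equivalent} if $\varphi\Gamma\approx\Delta$ for some $\varphi\in\Aut(\cA)$, and two $G$-gradings are \emph{isomorphic} if $\varphi\Gamma=\Delta$ for some $\varphi\in\Aut(\cA)$.

Let $\Delta:\cA=\bigoplus_{s\in S}\cA_s$ be a group grading with support $S$. Its \emph{universal group} $U(\Delta)$ has generators $S$ and a relation $s_1\cdots s_n=s$ whenever some operation takes a nonzero value in $\cA_s$ on $\cA_{s_1}\times\cdots\times\cA_{s_n}$. Its abelianization is $U_\ab(\Delta)$. The theorem has a general case and an abelian case, which we treat together: \emph{in the abelian case, all grading groups are abelian and $U(\Delta)$ stands for $U_\ab(\Delta)$.} We regard $\Delta$ as a $U(\Delta)$-grading. By the defining relations, for any $G$-grading $\Gamma$,
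\begin{equation}\label{eq:universal}
\Gamma\preceq\Delta\quad\Longrightarrow\quad\Gamma={}^\alpha\Delta\ \text{ for a unique homomorphism }\alpha\colon U(\Delta)\to G.
\end{equation}
If $\varphi\Delta\approx\Delta$, then $\varphi(\cA_s)=\cA_{w(s)}$ for a unique $w\in\Aut(U(\Delta))$. These $w$ form the \emph{Weyl group} $W(\Delta)$. For such $\varphi$ and $w$, and any $\alpha\colon U(\Delta)\to G$, we have
\begin{equation}\label{eq:weyl}
\varphi({}^\alpha\Delta)={}^{\alpha\circ w^{-1}}\Delta.
\end{equation}

\subsection{Compatible gradings}

A $G$-grading $\Gamma$ and an $H$-grading $\Gamma'$ are \emph{compatible} if the projections onto their components commute. Then the subspaces $\cA_g\cap\cA'_h$ form a $(G\times H)$-grading $\Gamma\times\Gamma'$. The projections of a coarsening are sums of the original ones, and those of $\Gamma\times\Gamma'$ are products. Hence two coarsenings of one grading are compatible, and a grading is compatible with $\Gamma\times\Gamma'$ if and only if it is compatible with both factors.

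We call $\Delta$ a \emph{$\ZZ$-refinement} of $\Gamma$ if $\Delta\approx\Gamma\times\Lambda$ for some $\ZZ$-grading $\Lambda$ compatible with $\Gamma$. A $\ZZ^n$-grading $\Lambda$ may be used here just as well. Indeed, some homomorphism $\ell\colon\ZZ^n\to\ZZ$ is injective on the finite support of $\Lambda$, and then ${}^\ell\Lambda\approx\Lambda$.

\subsection{Almost fine gradings and admissible homomorphisms}\label{sse:almost_fine}

Let $\Delta$ and $S$ be as above. Identify the quotient of $U_\ab(\Delta)$ by its torsion subgroup with $\ZZ^r$, and let $\pi\colon U(\Delta)\to\ZZ^r$ be the quotient map.

\begin{df}[\cite{EK}]
The \emph{toral rank} of $\Delta$ is the largest dimension of a torus in $\Stab(\Delta)$, and $\Delta$ is \emph{almost fine} if its toral rank equals $r$. A homomorphism $\alpha\colon U(\Delta)\to G$ is \emph{admissible} if $(\alpha,\pi)\colon U(\Delta)\to G\times\ZZ^r$ is injective on $S$.
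\end{df}

By taking weight spaces, an embedding of the torus $(\FF^\times)^n$ in $\Stab(\Delta)$ is the same thing as a $\ZZ^n$-grading that is compatible with $\Delta$ and whose support generates $\ZZ^n$. So the toral rank is the largest $n$ for which there is such a grading. It is at least $r$, as ${}^\pi\Delta$ shows.

\begin{lemma}\label{lm:dictionary}
Let $\Delta$ be a group grading on $\cA$.
\begin{enumerate}
\item[(i)] $\Delta$ is almost fine if and only if every $\ZZ$-grading compatible with $\Delta$ is a coarsening of $\Delta$.
\item[(ii)] $\alpha\colon U(\Delta)\to G$ is admissible if and only if $\Delta$ is a $\ZZ$-refinement of ${}^\alpha\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If every compatible $\ZZ$-grading is a coarsening of $\Delta$, then so is every compatible $\ZZ^n$-grading, as we see coordinate by coordinate. If its support generates $\ZZ^n$, then \eqref{eq:universal} gives an epimorphism $U(\Delta)\to\ZZ^n$, so $n\le r$. On the other hand, if a compatible $\ZZ$-grading $\Lambda$ is not a coarsening, then the support of ${}^\pi\Delta\times\Lambda$ contains two elements $(\pi(s),m)\ne(\pi(s),m')$. The subgroup of $\ZZ^r\times\ZZ$ generated by this support then maps onto $\ZZ^r$ with nonzero kernel. It is thus free of rank $r+1$, and the toral rank exceeds $r$.

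(ii) If $\alpha$ is admissible, then $\Delta\approx{}^{(\alpha,\pi)}\Delta={}^\alpha\Delta\times{}^\pi\Delta$. Conversely, let $\Delta\approx{}^\alpha\Delta\times\Lambda$ for a $\ZZ$-grading $\Lambda$. By \eqref{eq:universal}, $\Lambda={}^\beta\Delta$ for some $\beta\colon U(\Delta)\to\ZZ$, and $(\alpha,\beta)$ is injective on $S$. Since $\beta$ factors through $\pi$, so is $(\alpha,\pi)$.
\end{proof}

\section{Making two $\ZZ$-gradings compatible}\label{se:compatible}

\subsection{Opposite filtrations}

For an $\RR$-grading $\cB=\bigoplus_q\cB_q$, put $\cB_{\le q}=\bigoplus_{p\le q}\cB_p$, and define $\cB_{<q}$, $\cB_{\ge q}$, $\cB_{>q}$ likewise. The graded algebra $\cB$ is isomorphic to each of the associated graded algebras $\bigoplus_q\cB_{\le q}/\cB_{<q}$ and $\bigoplus_q\cB_{\ge q}/\cB_{>q}$. So either of its two filtrations determines the grading up to isomorphism.

\begin{lemma}\label{lm:opposite}
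Two $\RR$-gradings $\cB=\bigoplus_q\cB_q=\bigoplus_q\cC_q$ on an algebra $\cB$ are isomorphic if
\begin{equation}\label{eq:opposite}
\cB_{\le q}\cap\cC_{>q}=0\quad\text{and}\quad\cB_{\ge q}\cap\cC_{<q}=0\quad\text{for all }q\in\RR.
\end{equation}
\end{lemma}

\begin{proof}
The supports are finite, so increasing $q$ slightly in the second equation gives $\cB_{>q}\cap\cC_{\le q}=0$. The dimensions of $\cB_{\le q}$, $\cC_{>q}$, $\cB_{>q}$, $\cC_{\le q}$ add up to $2\dim\cB$, hence $\cB=\cB_{\le q}\oplus\cC_{>q}$ for all $q$. Decreasing $q$ slightly, we also get $\cB=\cB_{<q}\oplus\cC_{\ge q}$. Put $\cD_q=\cB_{\le q}\cap\cC_{\ge q}$. Intersecting the two decompositions with $\cC_{\ge q}$ and $\cB_{\le q}$, respectively, yields
\[
\cC_{\ge q}=\cD_q\oplus\cC_{>q}\quad\text{and}\quad\cB_{\le q}=\cB_{<q}\oplus\cD_q.
\]
Thus $\cB=\bigoplus_q\cD_q$, with $\cD_{\le q}=\cB_{\le q}$ and $\cD_{\ge q}=\cC_{\ge q}$. This is a grading on the algebra $\cB$, because the operations respect both filtrations. It shares a filtration with each of the given gradings, so it is isomorphic to both.
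\end{proof}

\subsection{Perturbing a grading automorphism}

Let $\cB$ be an algebra over an algebraically closed field $\KK$. For a $\ZZ$-grading $\Lambda:\cB=\bigoplus_n\cB_n$ and $z\in\KK^\times$, let $\Lambda(z)$ be the automorphism that acts on $\cB_n$ as $z^n$. In the other direction, the generalized eigenspaces of any $\theta\in\Aut(\cB)$ form a $\KK^\times$-grading $\Sigma_\theta$. Indeed, an $n$-ary operation $\cB^{\otimes n}\to\cB$ intertwines $\theta^{\otimes n}$ with $\theta$, and eigenvalues multiply in tensor products.

Suppose that $\KK$ has a non-archimedean absolute value with $0<|z|<1$. Fix a basis of $\cB$ homogeneous for $\Lambda$, and let $\norm{a}$ be the largest absolute value of a coordinate of $a\in\cB$.

\begin{lemma}\label{lm:perturb}
Let $\sigma\in\Aut(\cB)$ satisfy $\norm{\sigma a-a}<\norm{a}$ for all $a\ne0$, and let $\theta$ be the product of $\Lambda(z)$ and $\sigma$, in either order. Then $\psi\Lambda\preceq\Sigma_\theta$ for some $\psi\in\Aut(\cB)$.
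\end{lemma}

\begin{proof}
Define the homomorphism $v\colon\KK^\times\to\RR$ by $|\xi|=|z|^{v(\xi)}$, and write ${}^v\Sigma_\theta$ as $\cB=\bigoplus_q\cC_q$. Regard $\Lambda$ as an $\RR$-grading. By Lemma~\ref{lm:opposite}, it is enough to check \eqref{eq:opposite}.

Fix $q$, write each $a\in\cB$ as $a'+a''$ with $a'\in\cB_{\le q}$ and $a''\in\cB_{>q}$, and consider the cone
\[
P=\{a\ne0\mid\norm{a'}=\norm{a}\}.
\]
Let $a\in P$. By the ultrametric inequality, replacing $a$ with $\sigma a$ changes neither $\norm{a}$ nor $\norm{a'}$. Moreover,
\[
\norm{\Lambda(z)a'}\ge|z|^q\norm{a}\ge\norm{\Lambda(z)a''}.
\]
Hence both $\sigma$ and $\Lambda(z)$ map $P$ into itself, and $\norm{\theta^na}\ge|z|^{qn}\norm{a}$ for all $n\ge0$.

On the other hand, if $(\theta-\xi)^db=0$ with $\xi\in\KK^\times$, then
\[
\theta^nb=\sum_{k<d}\binom{n}{k}\xi^{n-k}(\theta-\xi)^kb
\]
has norm $O(|\xi|^n)$, since integers have absolute value at most $1$. The eigenvalues of $\theta$ on $\cC_{>q}$ satisfy $|\xi|<|z|^q$, so $\cC_{>q}$ does not meet $P$. As $P$ contains all nonzero elements of $\cB_{\le q}$, this proves the first equation in \eqref{eq:opposite}.

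Finally, $\sigma$ is an isometry, so $\sigma^{-1}$ satisfies the same hypothesis as $\sigma$. Passing to $\Lambda(z)^{-1}$, $\sigma^{-1}$ and $\theta^{-1}$ reverses the signs of the degrees in both gradings, and turns the first equation into the second.
\end{proof}

\subsection{One automorphism at two places}

\begin{proposition}\label{prop:compatible}
For any $\ZZ$-gradings $\Lambda$ and $\Lambda'$ on $\cA$, there is $\varphi\in\Aut(\cA)$ such that $\varphi\Lambda$ is compatible with $\Lambda'$.
\end{proposition}

\begin{proof}
Let $\KK$ be an algebraic closure of the field of rational functions $\FF(z)$. Extend both gradings to $\cB=\cA\otimes_\FF\KK$ and put
\[
\theta=\Lambda(z)\,\Lambda'(1-z)\in\Aut(\cB).
\]
The order of vanishing at $z=0$ defines an absolute value on $\FF(z)$, which we extend to $\KK$. In a basis of $\cA$ homogeneous for $\Lambda$, the entries of $\Lambda'(1-z)-\id$ are rational functions vanishing at $z=0$, so their absolute values are less than $1$. Lemma~\ref{lm:perturb} gives $\psi_0\in\Aut(\cB)$ with $\psi_0\Lambda\preceq\Sigma_\theta$. The same argument at $z=1$, with $(\Lambda,z)$ and $(\Lambda',1-z)$ interchanged, gives $\psi_1\in\Aut(\cB)$ with $\psi_1\Lambda'\preceq\Sigma_\theta$. The grading $\Sigma_\theta$ does not depend on the absolute value, so $\psi_0\Lambda$ and $\psi_1\Lambda'$ are compatible. Hence $\psi\Lambda$ is compatible with $\Lambda'$, where $\psi=\psi_1^{-1}\psi_0$.

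To return to $\FF$, fix a basis of $\cA$ and consider the following conditions on two matrices $X$ and $Y$: $XY=\id$, $X$ preserves the operations, and $XeY$ commutes with $e'$ for all projections $e$ of $\Lambda$ and $e'$ of $\Lambda'$. These are polynomial equations with coefficients in $\FF$. They have the solution $(\psi,\psi^{-1})$ over $\KK$, so they generate a proper ideal. By the Nullstellensatz, they have a solution $(\varphi,\varphi^{-1})$ over $\FF$.
\end{proof}

\section{Classification of group gradings}\label{se:classification}

Recall that, in the abelian case, all grading groups below are abelian and $U$ means $U_\ab$.

\begin{theorem}[Elduque--Kochetov]\label{th:main}
Choose one grading $\Gamma_i$, $i\in I$, in each equivalence class of almost fine group gradings on $\cA$, and let $G$ be a group. The following hold in both the general and the abelian case.
\begin{enumerate}
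\item[(i)] Every $G$-grading on $\cA$ is isomorphic to ${}^\alpha\Gamma_i$ for some $i\in I$ and some admissible $\alpha\colon U(\Gamma_i)\to G$.
\item[(ii)] Let $\alpha\colon U(\Gamma_i)\to G$ and $\alpha'\colon U(\Gamma_j)\to G$ be admissible. Then ${}^\alpha\Gamma_i$ is isomorphic to ${}^{\alpha'}\Gamma_j$ if and only if $i=j$ and $\alpha=\alpha'\circ w$ for some $w\in W(\Gamma_i)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Given a $G$-grading $\Gamma$, take a $\ZZ$-refinement $\Delta=\Gamma\times\Lambda$ with as many components as possible; there are at most $\dim\cA$ of them. Its grading group $G\times\ZZ$ is abelian if $G$ is. If a $\ZZ$-grading $\Lambda'$ is compatible with $\Delta$, then $\Delta\times\Lambda'\approx\Gamma\times(\Lambda\times\Lambda')$ is again a $\ZZ$-refinement of $\Gamma$, so $\Lambda'\preceq\Delta$ by the choice of $\Delta$. By Lemma~\ref{lm:dictionary}(i), $\Delta$ is almost fine, so $\varphi\Delta\approx\Gamma_i$ for some $i\in I$ and $\varphi\in\Aut(\cA)$. Then $\Gamma_i$ is a $\ZZ$-refinement of $\varphi\Gamma$. Hence $\varphi\Gamma={}^\alpha\Gamma_i$ by \eqref{eq:universal}, and $\alpha$ is admissible by Lemma~\ref{lm:dictionary}(ii).

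(ii) The condition is sufficient by \eqref{eq:weyl}. Conversely, suppose that $\psi({}^\alpha\Gamma_i)={}^{\alpha'}\Gamma_j$ with $\psi\in\Aut(\cA)$, and call this grading $\Gamma$. By Lemma~\ref{lm:dictionary}(ii),
\[
\psi\Gamma_i\approx\Gamma\times\Lambda\quad\text{and}\quad\Gamma_j\approx\Gamma\times\Lambda'
\]
for some $\ZZ$-gradings $\Lambda$ and $\Lambda'$ compatible with $\Gamma$. Adjoin the projections of $\Gamma$ to $\cA$ as unary operations. The resulting algebra has automorphism group $\Stab(\Gamma)$, and $\Lambda$ and $\Lambda'$ are gradings on it. So Proposition~\ref{prop:compatible} gives $\varphi\in\Stab(\Gamma)$ with $\varphi\Lambda$ compatible with $\Lambda'$. Replacing $\psi$ by $\varphi\psi$ and $\Lambda$ by $\varphi\Lambda$, we may assume that $\Lambda$ and $\Lambda'$ are compatible.

Now $\Lambda'$ is compatible with the almost fine grading $\Gamma\times\Lambda$, so $\Lambda'\preceq\Gamma\times\Lambda$ by Lemma~\ref{lm:dictionary}(i). Thus $\Gamma\times\Lambda'\preceq\Gamma\times\Lambda$, and the reverse holds by symmetry. We obtain $\psi\Gamma_i\approx\Gamma_j$. Therefore $i=j$ and $\psi$ defines an element $w\in W(\Gamma_i)$. By \eqref{eq:weyl} and the uniqueness in \eqref{eq:universal}, $\alpha'=\alpha\circ w^{-1}$.
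\end{proof}

\begin{remark}
The statement of Proposition~\ref{prop:compatible} is a known consequence of Borel's theorem, since $\Lambda(\FF^\times)$ and $\Lambda'(\FF^\times)$ lie in maximal tori of $\Aut(\cA)$. Thus Section~\ref{se:compatible} takes the place of the theory quoted in \cite{EK}. The deduction carried out there, through the canonical refinement and its properties, is replaced by Lemma~\ref{lm:dictionary} and the proof just given.
\end{remark}

\end{document}
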